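\documentclass[a4paper,12pt]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbf E}
\allowdisplaybreaks

\begin{document}

\title{A single column can move the critical point of a ladder graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider unoriented and oriented percolation on the ladder graph $G\times\Z$, with parameter $q$ on one column of edges and $p$ elsewhere. Szab\'o and Valesin proved that the threshold $p_c(q)$ is continuous in $(0,1)$ and conjectured that it is constant. We disprove the conjecture: in each model there is a tree $G$ of bounded degree for which $p_c$ is strictly decreasing on all of $(0,1)$. For every $G$ of bounded degree, we improve continuity to local Lipschitz continuity. We also show that adding one edge to a connected graph of bounded degree can change the critical rate of the contact process, which disproves a conjecture of Pemantle and Stacey.
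\end{abstract}

\subjclass[2020]{60K35, 82B43}
\keywords{Inhomogeneous percolation, oriented percolation, ladder graphs, contact process}

\maketitle

\section{Introduction}

This paper asks whether a one-dimensional defect can shift a percolation threshold. Take a connected graph $G$ and a column of $G\times\Z$, that is, the set of vertical translates of one edge. Open the edges of the column with probability $q$ and the others with probability $p$, and let $p_c(q)$ be the critical value of $p$. For $q<1$ the column cannot percolate by itself, which suggests that $p_c(q)$ should not depend on $q$.

Szab\'o and Valesin \cite{SV20} put forward this conjecture. They proved that $p_c$ is continuous, for any finite number of columns and also in an oriented version of the model. De Lima and Sanna \cite{LS20} extended the continuity to infinitely many well-spaced columns. Constancy is classical for $G=\Z^d$; see \cite{MSS94}, and \cite{Z94} for the behaviour at the critical point of the square lattice. In the unoriented model it was proved for all quasi-transitive $G$ by Nascimento, Sanchis and Ungaretti \cite{NSU24}. Their argument uses exponential decay in the subcritical phase, which a general graph need not have.

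We show that the conjecture fails, and that it can fail on every subinterval of $(0,1)$ at once, for a tree of bounded degree. Our example carries a sequence of growing finite ``reservoirs'' at the ends of long paths. They create connections of very long vertical range. The effect resembles one-dimensional long-range percolation, where the nearest-neighbour parameter can decide whether there is an infinite cluster \cite{NS86}. The closest earlier construction is that of \cite{SV16}, where growing stars pass an infection to each other across a distinguished edge. There the critical rate changes when that edge is deleted and the graph falls into two infinite pieces.

\subsection{Formal description of model and results}

Let $G=(V,E)$ be infinite, connected and locally finite. The graphs $\mathbb G$ and $\vec{\mathbb G}$ both have vertex set $V\times\Z$. The edges of $\mathbb G$ are the pairs $\{(u,n),(v,n)\}$ with $\{u,v\}\in E$, and the pairs $\{(u,n),(u,n+1)\}$. In $\vec{\mathbb G}$ there is an oriented edge from $(u,n)$ to $(v,n+1)$ whenever $\{u,v\}\in E$. The \emph{column over} $e\in E$ consists of all edges that project to $e$. In $\mathbb G$ there is also a column of vertical edges over each vertex.

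Distinguish finitely many columns. Under $\P_{\mathbf q,p}$, edges are independently open, with probability $q_i\in(0,1)$ in the $i$th distinguished column and with probability $p$ elsewhere. Let $p_c(\mathbf q)$ be the supremum of those $p$ for which $\mathbb G$ almost surely has no infinite open path. Define $\vec p_c(\mathbf q)$ in the same way for $\vec{\mathbb G}$.

\begin{thm}\label{t:unor}
There is a tree $G$ of bounded degree, with a leaf $o'$, such that the following holds. If the only distinguished column is the one over the edge at $o'$, or the one over the vertex $o'$, then $q\mapsto p_c(q)$ is strictly decreasing on $(0,1)$.
\end{thm}

\begin{thm}\label{t:or}
There is a tree $G$ of bounded degree, with a leaf $o'$, such that if the only distinguished column is the one over the edge at $o'$, then $q\mapsto\vec p_c(q)$ is strictly decreasing on $(0,1)$.
\end{thm}

For general graphs we strengthen the continuity theorems of \cite{SV20}.

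\begin{thm}\label{t:lip}
For every $G$ and every finite family of columns, $p_c$ and $\vec p_c$ are locally Lipschitz on the sets where they are positive. If $G$ has bounded degree, they are positive everywhere.
\end{thm}

Section \ref{s:lemmas} contains two comparison lemmas. Theorems \ref{t:unor} and \ref{t:or} are proved together in Section \ref{s:main}, and Theorem \ref{t:lip} is proved in Section \ref{s:lip}.

\subsection{Discussion on the contact process}

In the contact process on $G$, infected vertices recover at rate $1$ and infect each neighbour at rate $\lambda$; see \cite{L99}. Let $\lambda_c(G)$ be the supremum of the rates for which a finite initial infection dies out almost surely. Pemantle and Stacey \cite{PS01} conjectured that adding an edge to a connected graph never changes $\lambda_c$; see also \cite[Conjecture 1]{SV16}. Jung \cite{J05} proved this for vertex-transitive graphs. In the same spirit, let $\lambda_c(\sigma)$ be the critical rate when one distinguished edge has rate $\sigma$. It is asked in \cite{SV20} whether this function is constant. A simpler form of our construction, given in Section \ref{s:cp}, answers both questions.

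\begin{thm}\label{t:cp}
There are connected graphs of bounded degree that have the same vertex set, differ by one edge, and have different critical rates. There is also a connected graph of bounded degree with a distinguished edge for which $\lambda_c(\sigma)$ is not constant on $(0,\infty)$.
\end{thm}

We do not address the continuity of $\lambda_c(\sigma)$, which is also asked about in \cite{SV20}.

\section{Comparison lemmas}\label{s:lemmas}

In both models, paths are self-avoiding, and $x\to Y$ means that an open path leads from $x$ to the set $Y$. We use the Harris and BK inequalities and Russo's formula \cite[Chapter 2]{G99}. We also use \cite[Theorem 2.38]{G99}: if $A$ is an increasing event depending on finitely many edges with a common parameter, then
\begin{equation}\label{e:power}
\P_{p^\gamma}(A)\ge \P_p(A)^\gamma,\qquad 0<\gamma\le1 .
\end{equation}

The first lemma follows the method of Aizenman and Grimmett \cite{AG91}. Using the boundary edges as in case (a) is an idea from the couplings of \cite{SV20}. In this lemma $G$ may be finite.

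\begin{lemma}\label{l:AG}
Let $U\subset V$ be finite and connected, with $|U|\ge2$. Let $\mathcal F$ and $\mathcal E$ be disjoint finite unions of columns, such that $\mathcal F$ and some column $\mathcal E_0\subset\mathcal E$ lie inside $U\times\Z$. In the oriented model, let $e$ be the edge under $\mathcal E_0$ and assume one of the following:
\begin{itemize}
\item[(a)] $\mathcal E$ contains the columns over all edges between $U$ and $V\setminus U$;
\item[(b)] $G$ is a tree, only one vertex $u\in U$ has neighbours outside $U$, and every vertex under $\mathcal F$ is at least as far from $u$ as both endpoints of $e$.
\end{itemize}
Take a product measure in which the edges meeting $U\times\Z$ have parameters in $[\eta,1-\eta]$, and let $x$ and $Y$ lie outside $U\times\Z$. Then, for $s\le s_0$, raising the parameters on $\mathcal E$ by $Cs$ increases $\P(x\to Y)$ at least as much as raising those on $\mathcal F$ by $s$. The constants $C,s_0>0$ depend only on $\eta>0$ and on the edges of $G$ meeting $U$.
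\end{lemma}

\begin{proof}
We may discard the columns of $\mathcal E$ that do not meet $U\times\Z$. Let $f\in\mathcal F$ have its lower endpoint at height $n$, and put $Q=U\times[n-4|U|,n+4|U|]$. Suppose $f$ is open and pivotal for $\{x\to Y\}$. We change only edges meeting $Q$, so as to make one of these edges that belongs to $\mathcal E$ pivotal.

In case (a), first close, one at a time, the edges that meet $Q$ and lie over edges between $U$ and $V\setminus U$. If the connection is lost at some step, we are done. Otherwise $f$ is still pivotal.

Take an open path from $x$ to $Y$, and let $y\ne z$ be its first and last points in $Q$. We claim that some path in $Q$ leads from $y$ to $z$ through an edge $g\in\mathcal E_0$. In the unoriented model this holds because $Q$ is $2$-connected. In the oriented model, let $d$ be the height difference of $y$ and $z$. We need a walk in $U$ between their projections that uses $e$ and whose length is at most $d$ and of the same parity. Such a walk can be padded by going back and forth along $e$.

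If, in case (b), both $y$ and $z$ lie over $u$, then the round trip from $u$ through $e$ is short enough, because the original path visits $f$. In all other cases $y$ or $z$ is on the bottom or top of $Q$, so $d\ge4|U|$. There is a walk in $U$ of the correct parity: the projected path in case (a), and the geodesic in case (b). The shortest such walk has length less than $2|U|$, and a round trip through $e$ adds at most $2|U|$. This proves the claim.

Open the new path, keep the edges by which the old path enters $y$ and leaves $z$, and close all other edges meeting $Q$. No open path from $x$ to $Y$ avoids $Q$, so $g$ is now pivotal.

Let $\mathcal F_R$ be the part of $\mathcal F$ between heights $-R$ and $R$, and let $\mathcal E_R$ be the set of edges of $\mathcal E$ meeting the corresponding boxes. The modification involves boundedly many edges. So, while their parameters stay in $[\eta/2,1-\eta/2]$,
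\[
\sum_{f\in\mathcal F_R}\P(f\text{ is pivotal})\le C\sum_{g\in\mathcal E_R}\P(g\text{ is pivotal}).
\]
Raise the parameters on $\mathcal F_R$ by $(1-\tau)s$ and those on $\mathcal E_R$ by $\tau Cs$. By Russo's formula, $\P(x\to Y)$ is nondecreasing in $\tau\in[0,1]$. Since $\{x\to Y\}$ is an increasing union of events depending on finitely many edges, we can let $R\to\infty$.
\end{proof}

On a rooted tree the two models can be treated together. Let $|v|$ denote the depth of $v$. The graph $\vec{\mathbb G}$ has two isomorphic components. We keep one and rename its vertex $(v,|v|+2t)$ as $(v,t)$. If $v$ is a child of $u$, the edges then lead from $(u,t)$ to $(v,t)$ and from $(v,t)$ to $(u,t+1)$. We use these coordinates until the end of Section \ref{s:main}, and call $t$ the \emph{time}. \emph{Reversal} is the map $(v,t)\mapsto(v,-t-|v|)$ in the oriented model and $(v,t)\mapsto(v,-t)$ in the unoriented one. It preserves columns and reverses paths. The following hold in both models.
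\begin{itemize}
\item[(P1)] If $u,v$ belong to a subtree $H$ with at least one edge and $s\ge\operatorname{dist}(u,v)$, then a path of at most $3s$ edges leads from $(u,t)$ to $(v,t+s)$ in $H\times[t,t+s]$.
\item[(P2)] Over a subgraph of maximal degree at most $3$, with parameter $p\le1/20$, an open path of $m$ edges starts from a given point with probability at most $(5p)^m\le e^{-m}$.
\end{itemize}

A \emph{crossing} of $[s,t]$ in $H$ is an open path in $H\times[s,t]$ from time $s$ to time $t$. For finite $H$, let $\pi_H(t)=\pi_H(t;p)$ be the probability that $[0,t]$ is not crossed in $H$. The crossing events of intervals with disjoint interiors are independent. Hence $1-\pi_H(nt)\le(1-\pi_H(t))^n$, and
\begin{equation}\label{e:sub}
\pi_H(t')\ge\tfrac14\min\{1,\pi_H(t)\,t'/t\},\qquad t'\ge t.
\end{equation}
The second lemma is a converse, at the price of a small increase of $p$.

\begin{lemma}\label{l:glue}
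Let the tree $H$ consist of a subtree $S$ of diameter in $[1,D]$ and an attached path, possibly empty, with at most $e^D/4$ further vertices. For $p\le1/20$, $0<\eta<1-p$ and integers $t,w\ge1$,
\[
\pi_H(t;p+\eta)\le t\Big[\pi_H(2w;p)+\exp\Big(-\tfrac12\eta^{9D}\Big\lfloor\frac{w}{3D+1}\Big\rfloor\Big)\Big].
\]
\end{lemma}

\begin{proof}
Superpose independent configurations with parameters $p$ and $\eta$. Outside probability $t\pi_H(2w;p)$, the first contains a crossing $\gamma_i$ of $[iw,(i+2)w]$ for each $0\le i<t$.

The interval $[(i+1)w,(i+2)w-1]$ contains $\lfloor w/(3D+1)\rfloor$ disjoint blocks $[s,s+3D]$. Call a block clean if, in the first configuration, neither $[s,s+D]$ nor $[s+2D,s+3D]$ is crossed in $H\setminus S$. By (P2), blocks are independently clean with probability at least $1/2$. In a clean block, $\gamma_i$ visits $S$ during the first of these intervals and $\gamma_{i+1}$ visits $S$ during the second. By (P1), the second configuration joins the two visits inside the block with probability at least $\eta^{9D}$. So the exponential term bounds the probability that the crossings exist but no block joins $\gamma_i$ to $\gamma_{i+1}$. If all consecutive crossings are joined, then $[0,t]$ is crossed.
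\end{proof}

\section{Proof of Theorems \ref{t:unor} and \ref{t:or}}\label{s:main}

Put $N_k=(3/2)^k$. The $k$th reservoir will carry an open path for a time of about $L_k$, and the path leading to it will be traversed with probability $\delta_k\approx e^{-N_k}$. The probability $\theta_k$ of reaching this reservoir from the root then satisfies, roughly,
\[
\theta_{k+1}\approx\theta_k\min\{1,L_k\delta_{k+1}\theta_k\}.
\]
When the second term of the minimum is active, a perturbation of $\log\theta_k$ is doubled at each step, whereas $N_k$ grows only by the factor $3/2$. This is why a change near the root is felt at infinity.

\subsection{Construction of the tree}

We choose, in this order, a small absolute constant $\epsilon$, a small $p_*$ and a large integer $\Delta$. The constants in $O(\epsilon)$ are absolute. Let $p_+=(1+\epsilon)p_*$. Let $a=p_*^3$ in the unoriented model and $a=p_*^2$ in the oriented one.

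For an integer $n\in[\Delta,2\Delta]$, let $S_0$ be a star with $n$ leaves, rooted at its centre. Form $S_{j+1}$ by joining a new root to the roots of two copies of $S_j$. Thus $S_j$ has diameter $2j+2$. We first show that the lifetimes of the two copies essentially multiply, an idea used for the contact process in \cite{SchV17}.

Set $p_j=(1-\epsilon2^{-j})p_*$ and $w_j=\Delta J^{(j+1)^2}$. Choose the integer $J=J(\epsilon,p_*)\ge2$ so that, in Lemma \ref{l:glue} with $D=2j+4$, $w=w_j$ and $\eta=p_{j+1}-p_j$, the exponential term is at most $\exp(-2^{j+2}\Delta)$ for all $j$ and $\Delta$. The two copies of $S_j$ are independent, so
\[
u_j=\max\{\pi_{S_j}(2w_j;p_j),\exp(-2^{j+1}\Delta)\}
\quad\text{satisfies}\quad u_{j+1}\le4w_{j+1}u_j^2 .
\]
At parameter $p_0$, each leaf of $S_0$ joins the centre at time $t$ to the centre at time $t+1$ with probability at least $(1-3\epsilon)a$. Hence $u_0\le2w_0e^{-(1-3\epsilon)an}$. For large $\Delta$ we have $\sum_i2^{-i}\log(4w_i)\le\epsilon a\Delta$, and therefore
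\begin{equation}\label{e:body}
\pi_{S_j}(2w_j;p_*)\le\exp\big(-(1-4\epsilon)an2^j\big).
\end{equation}

For each large $k$, choose $j$ and $n$ with $N_{k+1}\le an2^j\le(1+\epsilon)N_{k+1}$. The \emph{reservoir} $T_k$ is $S_j$ together with a path of $k^3$ edges, the \emph{handle}, from the root of $S_j$ to a new root $h_k$. Define
\[
W_k=2w_j,\qquad L_k=1/\pi_{T_k}(W_k;p_*).
\]
Then $j$ is of order $k$, $\log W_k$ is of order $k^2$, $|T_k|=O(N_k)$ and $\operatorname{diam}T_k=O(k^3)$.

\begin{claim}\label{c:res}
Let $\Gamma$ be $T_k$ with its handle prolonged by at most $N_k^2$ edges. For large $k$ we have $\log L_k=(1+O(\epsilon))N_{k+1}$, and
\begin{equation}\label{e:cut}
\pi_\Gamma(W_k;p_*)\ge1/(2L_k),\qquad \pi_\Gamma(W_k;p_+)\ge e^{-(1+O(\epsilon))N_{k+1}}.
\end{equation}
For each $p>p_*$ and all sufficiently large $k$,
\begin{equation}\label{e:long}
\pi_{T_k}(t;p)\le2t/L_k\quad\text{for all }t\ge1.
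\end{equation}
\end{claim}

\begin{proof}
The lower bound on $L_k$ follows from \eqref{e:body}. Now take $p=p_+$, and call a vertex of $T_k$ inner if it is not one of the $n2^j$ leaves of the stars. All edges between inner vertices that lead from time $2$ to time $3$ are closed with probability at least $\exp(-2^{j+1}-k^3)$.

In that case a crossing of $[0,W_k]$ contains a subpath whose interior lies over one leaf $z$, which starts at time $0$ or over the parent of $z$ at a time $\le2$, and which ends at time $W_k$ or over the parent at a time $\ge3$. For given $z$, such a path exists with probability $p^2$ in the oriented model and at most $p^3(1+O(p))$ in the unoriented one. These events are independent of each other and of the inner edges. Taking $\Delta\ge2/(\epsilon a)$, we get $\pi_{T_k}(W_k;p_+)\ge e^{-(1+O(\epsilon))N_{k+1}}$. This also gives the upper bound on $L_k$.

A crossing of $[0,W_k]$ in $\Gamma$ that leaves $T_k$ contains $k^3-1$ consecutive edges over the prolonged handle. By (P2), such an open path exists with probability $O(N_k^2W_ke^{-k^3})=o(1)$. The Harris inequality gives $\pi_\Gamma(W_k)\ge\frac12\pi_{T_k}(W_k)$, which proves \eqref{e:cut}.

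For \eqref{e:long}, apply Lemma \ref{l:glue} at $p_*$, with $S=S_j$, $D=2j+2$, $w=w_j$ and $\eta=p-p_*$. Since $\eta^{9D}=e^{-O(k)}$, the exponential term is eventually less than $1/L_k$.
\end{proof}

Let $\delta(d;p)$ be the probability that $(0,0)\to\{d\}\times\Z$ in the ladder over the path $\{0,\dots,d\}$. Then
\[
p^d\le\delta(d;p)\le(5p)^d,\qquad \delta(d+1;p)\ge p\,\delta(d;p).
\]
Let $d_{k+1}$ be the least $d$ with $\delta(d;p_*)\le e^{-k^4}/L_k$, and write $\delta_k=\delta(d_k;p)$. Choose the finitely many $T_k$ and $d_k$ that are still undefined arbitrarily. We may assume $5p_+\le p_*^{1-\epsilon}$. Then $d_k$ is of order $N_k$, and for $p\in[p_*,p_+]$ and large $k$,
\begin{equation}\label{e:delta}
\delta_k=e^{-(1+O(\epsilon))N_k},\qquad p^{d_k}=e^{-(1+O(\epsilon))N_k}.
\end{equation}
At $p_*$ we have $L_k\delta_{k+1}\ge p_*e^{-k^4}$. So by \eqref{e:power}, which extends to $\delta$ by approximation, each $\bar p>p_*$ has a constant $c>0$ with
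\begin{equation}\label{e:margin}
L_k\delta_{k+1}\ge e^{3cN_k}\qquad\text{for $p\ge\bar p$ and large $k$.}
\end{equation}

The tree $G$ consists of
\begin{itemize}
\item a ray $v_0,v_1,\dots$, whose first vertex $o=v_0$ is the root;
\item for each $k\ge1$, the reservoir $T_k$ and a path of $d_k$ edges from $v_k$ to $h_k$, called \emph{tooth} $k$;
\item a star $T_0$ with centre $o$, one special leaf $o'$, and $M$ other leaves.
\end{itemize}
The number $M$ is chosen in Claim \ref{c:window}. The degrees are bounded. From now on $p_c$ denotes the threshold of the model under consideration, and $p\in[p_*,p_+]$.

\subsection{A priori bounds}

Let $B=G\setminus\bigcup_{k\ge0}T_k$, which has maximal degree $3$. Let $G_k$ be the finite subgraph induced by $T_0,\dots,T_k$ and the vertices of $B$ of depth at most $N_k^2$. Put
\[
\xi_k=\min\{t:\pi_{G_k}(t)\ge\tfrac12\},\qquad m_k=\lceil N_k^{3/2}\rceil,\qquad r_k=\lceil e^{1.1N_k}\rceil .
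\]
A sequence of numbers, or of probabilities of events, is \emph{negligible} if it is $O(e^{-CN_k})$ for every $C$.

Let $\mathcal R_k$ be the event that no open path of $m_k$ edges in $B\times\Z$ starts at a point $(v,t)$ with $|v|\le N_k^2$ and $|t|\le e^{2N_k}$. Its complement is negligible by (P2). The trees $T_0,\dots,T_k$ lie at depth $O(N_k)$. Consequently:
\begin{itemize}
\item[($*$)] On $\mathcal R_k$, an open path in $(G_k\setminus T_k)\times[-e^{2N_k},e^{2N_k}]$ lies over $G_{k-1}$ if it visits depth at most $m_k$, and in particular if it has at least $m_k$ edges.
\end{itemize}

\begin{claim}\label{c:xi}
Fix $M$ and $q<1$. For large $k$ we have $\xi_k\le e^{(1+O(\epsilon))N_{k+1}}$ for all $p\le p_+$, and $\xi_k\delta_{k+1}\le e^{-k^4/2}$ at $p=p_*$.
\end{claim}

\begin{proof}
Let $s_k=\lfloor1/(8\delta_{k+1})\rfloor$ and $\Pi_k=\pi_{G_k}(s_k)>0$. Let $\Gamma_k$ be $T_k$ together with the interior of tooth $k$. With probability at least $1/2$, the event $\mathcal R_k$ holds and no open path traverses tooth $k$, in either direction, during $[0,s_{k-1}]$. By ($*$), any crossing of this interval in $G_k$ then lies in $\Gamma_k$ or in $G_{k-1}$. The Harris inequality and \eqref{e:sub} give
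\begin{equation}\label{e:Pi}
\pi_{G_k}(s_{k-1})\ge\tfrac12\Pi_{k-1}\pi_{\Gamma_k}(s_{k-1})\ge\Pi_{k-1}\frac{\pi_{\Gamma_k}(W_k)\,s_{k-1}}{8W_k},
\end{equation}
where we used $\pi_{\Gamma_k}(W_k)s_{k-1}\le s_{k-1}/L_k\le1$. By \eqref{e:sub} again,
\[
\Pi_k\ge\min\{\tfrac14,f_k\Pi_{k-1}\},\qquad f_k=\frac{\pi_{\Gamma_k}(W_k)\,s_k}{32W_k}.
\]
At $p_+$, \eqref{e:cut} and \eqref{e:delta} give $f_k\ge e^{-O(\epsilon)N_k}$. Summing a geometric series, $\Pi_k\ge e^{-O(\epsilon)N_k}$ for large $k$. The first assertion follows, because $\xi_k\le s_k\lceil1/\Pi_k\rceil$ and $\xi_k$ is nondecreasing in $p$.

At $p_*$ we have $f_k\ge e^{k^4-O(k^2)}$, so eventually $\Pi_k\ge1/4$. Then \eqref{e:Pi} and \eqref{e:cut} give $\xi_k\le128W_kL_k$, which implies the second assertion.
\end{proof}

Put $R_k=\lceil N_k^2\rceil\xi_k$, so that $R_k\le r_{k+1}/2$ for large $k$. Let $\mathcal R_k^+$ be the event that $\mathcal R_k$ holds and that, inside $[-e^{2N_k},e^{2N_k}]$, no interval of length $R_k$ is crossed in $G_k$ and no interval of length $r_k$ is crossed in $G_k\setminus T_k$. By ($*$) and Claim \ref{c:xi}, its complement is negligible for fixed $M$ and $q$, uniformly in $p$.

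\subsection{The recursion}

We write $f\lesssim g$ if $f\le e^{Ck^3}g$ for all large $k$. At scale $k$ we abbreviate $r=r_k$, $m=m_k$, $h=h_k$, $v=v_{k+1}$ and $\delta=\delta_{k+1}$. Define the following events.
\begin{itemize}
\item $A_k$: an open path leads from $(o,0)$ to $\{h\}\times\Z$, with all points but the last in $G_{k-1}\times[-r,r]$.
\item $\bar A(u,t)$: an open path leads from $\{h\}\times\Z$ to $(u,t)$, with all points but the first in $G_{k-1}\times[t-2r,t+2r]$.
\item $K(t)$: an open path of at most $m$ edges, lying over tooth $k+1$, leads from $(v,t)$ to $\{h_{k+1}\}\times\Z$.
\item $E(t)=\bar A(v,t)\cap K(t)$.
\end{itemize}
Set
\[
\theta_k=\P(A_k),\qquad\mu_k=\P(E(0)),\qquad b_k=\xi_k\delta_{k+1},\qquad\rho_k=\min\{1,b_k\theta_k\}.
\]
Note that $\theta_k$ is a polynomial in $p$ and that $\theta_k\ge p^{k+d_k}$. By (P2), $\delta/2\le\P(K(t))\le\delta$. Reversal gives $\P(\bar A(o,t))\ge\theta_k$, so by the Harris inequality
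\begin{equation}\label{e:mu}
\mu_k\gtrsim\theta_k\delta .
\end{equation}

\begin{claim}\label{c:lower}
Fix $\bar p\in(p_*,p_+]$. Uniformly in $M$, $q$ and $p\in[\bar p,p_+]$,
\begin{equation}\label{e:low1}
\theta_{k+1}\gtrsim\theta_k\min\{1,L_k\delta_{k+1}\theta_k\}.
\end{equation}
For fixed $M$, $q$ and $p>p_*$, we have $\xi_k\ge L_k/4$ for large $k$, and
\begin{equation}\label{e:low2}
\theta_{k+1}\gtrsim\theta_k\rho_k .
\end{equation}
\end{claim}

\begin{proof}
The bound on $\xi_k$ follows from \eqref{e:long}. For $u,u'\in T_k$ and $r\le t\le L_k/4$,
\begin{equation}\label{e:tube}
\P\big((u,0)\to(u',t)\text{ in }T_k\times[0,t]\big)\gtrsim1 .
\end{equation}
Indeed, let $D=\operatorname{diam}T_k$. By \eqref{e:long}, some fixed pair of points at times $D$ and $t-D$ is joined by a crossing with probability at least $1/(2|T_k|^2)$. By (P1) and the Harris inequality, extending it to $(u,0)$ and $(u',t)$ costs a factor $p^{6D}$ at worst.

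Let $\Lambda=\lfloor L_k/4\rfloor$ for \eqref{e:low1} and $\Lambda=\xi_k$ for \eqref{e:low2}. In both cases
\begin{equation}\label{e:hub}
\P\big((h,0)\to(h,t)\text{ in }G_k\times[0,t]\big)\gtrsim1,\qquad10r\le t\le\Lambda .
\end{equation}
In the first case this is \eqref{e:tube}. In the second, $[r,t-r]$ is crossed in $G_k$ with probability at least $1/2$. On $\mathcal R_k^+$ the crossing visits $T_k\times[r,2r]$ and later $T_k\times[t-2r,t-r]$. A minimal subpath between these sets uses no edge of $T_k\times[0,2r]$ or $T_k\times[t-2r,t]$. Condition on all edges outside these two boxes, choose such a subpath if there is one, and apply \eqref{e:tube} in each box.

The events $A_k$ and $E(t)$ are independent of the edges of $T_k\times\Z$. By \eqref{e:tube},
\begin{gather*}
\P\big((o,0)\to(h,3r)\text{ in }G_k\times[-2r,3r]\big)\gtrsim\theta_k,\\
\P\big(E(t),\ (h,t-4r)\to(v,t)\text{ in }G_k\times[t-4r,t+3r]\big)\gtrsim\mu_k .
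\end{gather*}
Let $Z$ count the times $t\in[17r,\Lambda]$ for which $E(t)$ holds and $(o,0)\to(v,t)$ in $G_k\times[-r_{k+1},r_{k+1}]$. Then $\{Z>0\}\subset A_{k+1}$. The last three estimates and the Harris inequality give $\Ex Z\gtrsim\Lambda\theta_k\mu_k$.

We next bound $Z$ from above. For large $k$, a sum of independent indicators with total mean $\nu$ exceeds $N_k^2(1+\nu)$ with probability at most $e^{-N_k^2}$. Split $[0,\Lambda]$ into blocks of $5r$ consecutive times. The events $K(t)$ with $t$ in one residue class modulo $2m+1$ are independent, and $5r\delta\le1$. So, outside a negligible event,
\begin{equation}\label{e:mult}
\text{each block contains at most $N_k^4$ times $t$ for which $K(t)$ holds.}
\end{equation}
Call a block \emph{active} if $E(t)$ holds for some $t$ in it. Blocks of equal parity are active independently, and the expected number of active blocks is at most $(\Lambda+1)\mu_k$. Thus $Z\lesssim1+\Lambda\mu_k$ outside a negligible event. Since $Z\le\Lambda$ and $\Ex Z\ge e^{-O(N_k)}$, that event contributes less than half of $\Ex Z$. Hence $\P(Z>0)\gtrsim\theta_k\min\{1,\Lambda\mu_k\}$, and \eqref{e:mu} completes the proof.
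\end{proof}

We need a matching upper bound, and also a version of it for two correlated configurations. For large $\ell$, the \emph{core} $\mathcal C_\ell$ is the set of ladder edges whose endpoints both lie over interior vertices of tooth $\ell$ at distance more than $\ell$ from $v_\ell$. Obtain $\tilde\omega$ from the configuration $\omega$ by resampling the core. A tilde on an event means that it occurs in $\tilde\omega$. Put $\psi_k=\P(A_k\cap\tilde A_k)$.

\begin{claim}\label{c:upper}
Fix $M$ and $q$. Uniformly in $p\in[p_*,p_+]$ and in $\ell$,
\begin{align}
\theta_{k+1}&\lesssim\theta_k\rho_k+e^{-0.3N_k},\label{e:up1}\\
\psi_{k+1}&\lesssim\theta_k\rho_k^2+e^{-0.3N_k}&&\text{if }\ell=k+1,\label{e:up2}\\
\psi_{k+1}&\lesssim\psi_k\min\{1,\rho_k^2+b_k\psi_k\}+e^{-0.3N_k}&&\text{if }\ell\le k.\label{e:up3}
\end{align}
\end{claim}

\begin{proof}
By \eqref{e:delta} and Claim \ref{c:xi}, both $r\delta$ and $R_kr\delta^2$ are at most $e^{-(0.4-O(\epsilon))N_k}$.

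Suppose that $\mathcal R_k^+$ holds and that $K(t)$ fails for all $|t|\le5r$. Take a path realizing $A_{k+1}$, and let $(v,t)$ be its last point over $v$. Then $K(t)$ holds, so $5r<|t|\le R_k$, and the path must have visited $T_k$. By ($*$), its part up to the first visit realizes $A_k$, and its part from the last visit to $(v,t)$ realizes $\bar A(v,t)$. Thus, outside an event of probability at most $e^{-0.3N_k}$,
\begin{equation}\label{e:incl}
A_{k+1}\subset A_k\cap\bigcup_{5r<|t|\le R_k}E(t).
\end{equation}
The two events on the right depend on disjoint sets of times. Therefore
\begin{equation}\label{e:pairs}
\psi_{k+1}\le\psi_k\min\Big\{1,\sum_{|t|,|t'|\le R_k}\P\big(E(t)\cap\tilde E(t')\big)\Big\}+2e^{-0.3N_k}.
\end{equation}

Suppose $\ell\le k$ and $|t-t'|\le2m$. We show that, up to a negligible error,
\begin{equation}\label{e:near}
\P\big(E(t)\cap\tilde E(t')\big)\lesssim\delta\psi_k .
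\end{equation}
Assume that the event on the left holds, and that $\mathcal R_k^+$ holds in both configurations. Fix a path $\sigma$ realizing $K(t)$; it avoids the core. Stop the paths realizing $\bar A(v,t)$ in $\omega$ and $\bar A(v,t')$ in $\tilde\omega$ at their first visits to $\{v\}\times[t-2m,t+2m]$, say $(v,s)$ and $(v,s')$. The stopped paths realize $\bar A(v,s)$ and $\bar A(v,s')$. They use no edge of $\sigma$, since reaching $\sigma$ from a point over $v$ outside that interval would take more than $m$ consecutive edges over the tooth.

Apply the BK inequality on the product space containing both copies of the core. It bounds the probability of this situation by $\delta\sum_{s,s'}\Ex[X_sX_{s'}]$, where $X_s$ is the conditional probability of $\bar A(v,s)$ given the edges outside the core. There are $O(m^2)$ terms. By Cauchy--Schwarz and translation invariance, each is at most $\Ex[X_0^2]$, the probability that $\bar A(v,0)$ holds in both configurations. Extend both paths to $o$ along the ray, at a cost of $p^{k+1}$ by the Harris inequality, and apply reversal. On $\mathcal R_k^+$ the reversed paths realize $A_k$ and $\tilde A_k$. This proves \eqref{e:near}.

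The same argument with an empty core and $t=t'$ gives $\mu_k\lesssim\delta\theta_k$. Together with \eqref{e:incl}, this proves \eqref{e:up1}.

It remains to split the sum in \eqref{e:pairs}. Pairs with $|t-t'|>5r$ contribute $\lesssim(b_k\theta_k)^2$, by independence. If $\ell\le k$, pairs with $|t-t'|\le2m$ contribute $\lesssim b_k\psi_k$ plus a negligible error. For the remaining pairs $K(t)$ and $\tilde K(t')$ are independent, so they contribute $O(R_kr\delta^2)$. This gives \eqref{e:up3}.

If $\ell=k+1$, then $K(t)$ requires an open path across the core, starting within time $m$ of $t$. This has probability at most $(2m+1)p^{-\ell-2}\delta\lesssim\delta$, independently in the two configurations. So all pairs with $|t-t'|\le5r$ together contribute $\lesssim R_kr\delta^2$. As $\psi_k\le\theta_k$, this gives \eqref{e:up2}.
\end{proof}

The recursion yields a finite-size criterion for each phase.

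\begin{claim}\label{c:crit}
\emph{(i)} For each $\bar p\in(p_*,p_+]$ there are $c>0$ and $k_1$, independent of $M$ and $q$, such that if $p\in[\bar p,p_+]$ and $\theta_k>e^{-cN_k}$ for some $k\ge k_1$, then $p_c(q)\le p$.

\emph{(ii)} For each $M$ and $q$ there is $k_2$ such that if $p\in[p_*,p_+]$ and $\theta_k<e^{-N_k/20}$ for some $k\ge k_2$, then $p_c(q)\ge p$.
\end{claim}

\begin{proof}
(i) Take $c$ from \eqref{e:margin}. By \eqref{e:low1}, the inequality $\theta_k>e^{-cN_k}$ passes from $k$ to $k+1$, so it holds for all large $k$. Let $\Lambda_k=\lfloor L_k/k^2\rfloor$. By \eqref{e:long} and Borel--Cantelli, almost surely $[0,\Lambda_k]$ has a crossing $\gamma_k$ in $T_k$ for all large $k$.

By \eqref{e:mult}, a block is active with probability $\gtrsim r\mu_k$. Keep every second block in $[\Lambda_k/3,2\Lambda_k/3]$. The expected number of active blocks among these is $\gtrsim L_k\delta\theta_k\ge e^{2cN_k}$. By Chebyshev's inequality and Borel--Cantelli, there are at least $e^{cN_k}$ of them for all large $k$. Each supplies an open path from a point $(h_k,s)$ to a point $(h_{k+1},s')$, with $s$ and $s'$ within $2r+1$ of the block.

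Now add an independent configuration of small parameter $\eta>0$ in the reservoirs. Let $D=O(k^3)$ bound the diameters of $T_k$ and $T_{k+1}$. By (P1), with probability at least $\eta^{6D}$ the new edges join a point of $\gamma_k$ at time $s-D$ to $(h_k,s)$, and join $(h_{k+1},s')$ to a point of $\gamma_{k+1}$ at time $s'+D$. These attempts are independent for different blocks. Hence, for all large $k$, an open path leads from $\gamma_k$ to $\gamma_{k+1}$ during $[\Lambda_k/4,3\Lambda_k/4]$. These intervals are eventually disjoint and increasing, so there is an infinite open path at parameter $p+\eta$. Let $\eta\downarrow0$.

(ii) By Claim \ref{c:xi} and \eqref{e:up1}, $\theta_{k+1}\lesssim e^{O(\epsilon)N_k}\theta_k^2+e^{-0.3N_k}$. So the inequality $\theta_k<e^{-N_k/20}$ also passes from $k$ to $k+1$, and $\sum_k\theta_k<\infty$. On $\mathcal R_k^+$, an infinite open path from $(o,0)$ must leave $G_k$ before reaching time $\pm R_k$, and it can only do so at some $h_j$ with $j>k$. Then $A_j$ holds. The probability of an infinite path from $(o,0)$ is thus at most $1-\P(\mathcal R_k^+)+\sum_{j>k}\theta_j$, which tends to $0$. By the Harris inequality and translation invariance, the probability is zero for every starting point.
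\end{proof}

\begin{claim}\label{c:window}
If $M$ is large enough, then $p_*<p_c(q)<p_+$ for all $q\in(0,1)$.
\end{claim}

\begin{proof}
Take $p=\bar p=(p_*+p_+)/2$ in Claim \ref{c:crit}(i). By \eqref{e:delta}, we can fix $k\ge k_1$ with $r_kp^{k+d_k}\ge2$ and $e^{-cN_k}<1/2$. With probability at least $1-e^{-2}$, the straight path from $(o,t)$ to $(h_k,t)$ is open for some $0\le t<r_k$. With probability at least $1-r_ke^{-aM}$, the $M$ ordinary leaves of $T_0$ join $(o,0)$ to all these points $(o,t)$. So $\theta_k\ge1/2$ for large $M$ and all $q$, and $p_c(q)\le\bar p$.

Now fix $M$ and $q$, and let $p=p_*$. Suppose that $\theta_k\ge e^{-N_k/20}$ for all large $k$. Then \eqref{e:up1} and Claim \ref{c:xi} give $\theta_{k+1}\le\theta_k^2/2$ for large $k$. So $-\log\theta_k$ grows at least like $2^k$, a contradiction. Hence $\theta_k<e^{-N_k/20}$ for some $k\ge k_2$. By continuity this persists for some $p>p_*$, and Claim \ref{c:crit}(ii) gives $p_c(q)>p_*$.
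\end{proof}

\subsection{Strict monotonicity}

Fix $M$ as in Claim \ref{c:window}. The function $p_c$ is nonincreasing. Suppose, for a contradiction, that $p_c(q)=p_c(q')=p$ for some $0<q<q'<1$. Primes now refer to the parameters $(q',p)$. Put $y_k=-\log\theta_k$.

The hypotheses in Claim \ref{c:crit} are open conditions on $p$, and $p_*<p<p_+$. So neither holds at $(q,p)$ or at $(q',p)$, where in (i) we take $\bar p=(p_*+p)/2$. Using also \eqref{e:margin} and $\xi_k\ge L_k/4$, we get for large $k$
\begin{equation}\label{e:band}
cN_k\le y_k,\,y_k'\le N_k/20,\qquad b_k'\ge b_k\ge e^{2cN_k}.
\end{equation}
In particular $e^{-0.3N_k}\le\theta_{k+1}^4$. So \eqref{e:low2} and \eqref{e:up1} give $\theta_k\rho_k\lesssim\theta_{k+1}\lesssim\theta_k\rho_k$, that is,
\begin{equation}\label{e:rec}
y_{k+1}=\max\{y_k,\,2y_k-\log b_k\}+O(k^3).
\end{equation}
The same holds with primes. The next claim shows that the effect of raising $q$, however slightly, outgrows the error term.

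\begin{claim}\label{c:gain}
There is $\alpha>0$ such that $y_k'\le(1-\alpha)y_k$ for all large $k$.
\end{claim}

\begin{proof}
Since $y_k$ is of order $(3/2)^k$, there are arbitrarily large $\ell$ with $y_{\ell-1}\le0.7y_\ell$. For such an $\ell$, \eqref{e:up2} gives $\psi_\ell\lesssim\theta_\ell^2/\theta_{\ell-1}\le\theta_\ell^{1.3}$.

Suppose $k\ge\ell$ and $\psi_k\le\theta_k^{1+\beta}$ with $\beta\in[0,1]$. Since $b_k\ge1$, we have $\min\{1,\rho_k^2+b_k\psi_k\}\le2\rho_k^{1+\beta}$. Then \eqref{e:up3} gives $\psi_{k+1}\lesssim\theta_{k+1}^{1+\beta}$. By \eqref{e:band}, the implicit factor is absorbed by lowering $\beta$ by $O(k^3/N_k)$, with a constant independent of $\ell$. These losses are summable. So we can fix $\ell$ such that
\[
\psi_k\le\theta_k^{1.2}\qquad\text{for all }k\ge\ell .
\]

Let $X$ be the conditional probability of $A_k$ given the edges outside $\mathcal C_\ell$, so that $\Ex X=\theta_k$ and $\Ex X^2=\psi_k$. Raise the parameter on $\mathcal C_\ell$ from $p$ to $p^\gamma$, where $\gamma<1$. Apply \eqref{e:power} conditionally, and then Jensen's inequality for the probability measure with density $X/\theta_k$. The new probability of $A_k$ is at least
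\[
\Ex X^\gamma\ge\theta_k(\psi_k/\theta_k)^{-(1-\gamma)}\ge\theta_k^{1-(1-\gamma)/5}.
\]

Now use Lemma \ref{l:AG} on the tree $G_{k-1}\cup\{h_k\}$. Let $U$ be the component of $o$ after deleting the edge $\{v_\ell,v_{\ell+1}\}$, let $\mathcal F=\mathcal C_\ell$, and let $\mathcal E$ be the distinguished column. Take $x=(v_{\ell+1},0)$ and $Y=\{h_k\}\times\Z$. Condition (b) holds with $u=v_\ell$, since $\operatorname{dist}(v_\ell,o')=\ell+1$. The constants do not depend on $k$. So, for a fixed $\gamma$ close to $1$, raising $q$ to $q'$ increases $\P(x\to Y)$ at least as much as the change on the core does.

Moving the starting point between $x$ and $(o,0)$ costs a factor $p^{\ell+1}$ each time. In this tree, $\{(o,0)\to Y\}$ differs from $A_k$ by an event that is negligible at $(q',p)$. Hence $\theta_k'\ge\frac12p^{2\ell+2}\theta_k^{1-(1-\gamma)/5}$ for large $k$, and the claim follows.
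\end{proof}

\begin{proof}[Proof of Theorems \ref{t:unor} and \ref{t:or}]
Let $g_k=\max\{1,2-(\log b_k)/y_k\}$, and define $g_k'$ likewise. Both lie in $[1,2]$ for large $k$. By \eqref{e:rec}, $y_{k+1}/y_k=g_k+o(1)$, and similarly with primes. By \eqref{e:band}, the Ces\`aro averages of $\log g_k$ and of $\log g_k'$ therefore both tend to $\log(3/2)$.

On the other hand, Claim \ref{c:gain} and \eqref{e:band} give $\alpha'\in(0,1)$ such that
\[
(\log b_k')/y_k'\ge(\log b_k)/y_k+\alpha'
\]
for large $k$. Hence $g_k'\le\max\{1,g_k-\alpha'\}\le g_k^{1-\alpha'/2}$. Taking logarithms and averaging gives $\log(3/2)\le(1-\alpha'/2)\log(3/2)$, a contradiction.
\end{proof}

\begin{remark}
The effect is also visible in homogeneous percolation: in either model, deleting the single leaf $o'$ from $G$ strictly raises the threshold of the ladder. Indeed, if $t$ is the homogeneous threshold before the deletion, then the threshold afterwards is at least $p_c(t/4)>p_c(t/2)\ge t$.
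\end{remark}

\section{Proof of Theorem \ref{t:lip}}\label{s:lip}

The argument is the same in both models. Since $G$ contains a ray that avoids the distinguished columns, $p_c<1$. If $G$ has bounded degree, then $p_c>0$. Indeed, the clusters formed by the distinguished edges alone have bounded expected size, so for small $p$ the exploration of a cluster is dominated by a subcritical branching process.

Let $p_c(\mathbf q_0)>0$. By \cite[Theorems 1 and 2]{SV20}, $p_c$ is continuous. So $\mathbf q_0$ has a neighbourhood in which $p_c(\mathbf q)$ and all the $q_i$ lie in $[2\eta,1-2\eta]$, for some $\eta>0$.

Let $\mathcal F$ be the union of the distinguished columns. Choose a finite connected $U$ such that $U\times\Z$ contains $\mathcal F$ and one further column $\mathcal E_0$. Let $\mathcal E$ consist of $\mathcal E_0$ and the columns over the edges leaving $U$. Fix $x$ outside $U\times\Z$, and let $Y_R$ be the set of points over vertices at distance at least $R$ from $U$. Take $\mathbf q,\mathbf q'$ close to $\mathbf q_0$, put $s=\|\mathbf q-\mathbf q'\|_\infty$, and take $p$ slightly above $p_c(\mathbf q')$. Lemma \ref{l:AG} and monotonicity give
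\[
\P_{\mathbf q',p}(x\to Y_R)\le\P_{\mathbf q+(s,\dots,s),p}(x\to Y_R)\le\P_{\mathbf q,p+Cs}(x\to Y_R).
\]
Ladders over finite graphs do not percolate at these parameters. So, as $R\to\infty$, each term tends to the probability of an infinite open path from $x$. The limit on the left is positive. Hence $p_c(\mathbf q)\le p_c(\mathbf q')+Cs$, and the roles of $\mathbf q$ and $\mathbf q'$ can be exchanged. \qed

\section{Proof of Theorem \ref{t:cp}}\label{s:cp}

We use the graphical construction and the self-duality of the contact process \cite{L99}. We keep $N_k=(3/2)^k$ and $r_k=\lceil e^{1.1N_k}\rceil$; the other notation is new.

Fix $\kappa$ so large that $z=\kappa/400$ satisfies $\log z\ge0.99\log\kappa$. Then take an even integer $\Delta$ large, so that $\lambda=\kappa/\Delta$ is small. Put
\[
n_k=\lceil1.75N_k/\log\kappa\rceil,\qquad d_k=\lceil N_k/\log(1/\lambda)\rceil .
\]
By \cite{F08}, for every large $n$ there is a $\Delta$-regular graph on $n$ vertices with second eigenvalue at most $2\sqrt{\Delta-1}+1\le\Delta/2$. In such a graph each set of $j$ vertices has at least $\Delta j(n-j)/(2n)$ boundary edges, and the diameter is $O(\log n)$. Let $X_k$ be such a graph with $n=n_k$.

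The graph $G$ is the line $(v_i)_{i\in\Z}$ together with, for each $k\ge k_0$, the graph $X_k$ and a path of $d_k$ edges from $v_k$ to one of its vertices. Here $k_0$ is large. Let $G'$ be either $G$ with rate $\sigma$ on the edge $\{v_{-1},v_0\}$, or $G$ with extra edges from $v_0$ to $v_{-2},\dots,v_{-M}$. The theorem is a consequence of two claims.

\begin{claim}\label{c:die}
The process of rate $2\lambda$ on $G$ dies out.
\end{claim}

\begin{claim}\label{c:live}
The process of rate $\lambda$ on $G'$ survives if $\sigma$, respectively $M$, is large.
\end{claim}

\begin{proof}[Proof of Theorem \ref{t:cp}]
The claims give $\lambda_c(\sigma)\ge2\lambda$ for $\sigma\le2\lambda$, and $\lambda_c(\sigma)\le\lambda$ for large $\sigma$. They also show that the finitely many extra edges lower $\lambda_c(G)$. If these edges are added one at a time, one of them changes the critical rate.
\end{proof}

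\begin{proof}[Proof of Claim \ref{c:die}]
Let $\Gamma_k$ be the finite branch attached to $v_k$, without $v_k$ itself, and let $u$ be its vertex adjacent to $v_k$. For the process restricted to $\Gamma_k$, each jump is a recovery with probability at least $1/(3\kappa)$, and holding times have mean at most $1$. So the expected extinction time from any state is at most
\[
(n_k+d_k)(3\kappa)^{n_k+d_k}\le e^{1.8N_k}.
\]
Start this process from $u$. By counting infection paths, it reaches $X_k$ with probability at most $(4\lambda)^{d_k-1}$, and it lives until time $t$ without reaching $X_k$ with probability at most $e^{-t/2}$. At $t=2N_k$ these two bounds add up to at most $\beta=e^{-0.99N_k}$.

Let $f(t)$ be the probability that $u$ is infected at time $t$. Then $f(t)\le e^{-t/2}+\beta$. For $t\ge4N_k$, split $[0,t]$ at $2N_k$ and $t-2N_k$. By independence and duality, $f(t)$ is at most $\beta^2$ times the probability that $\Gamma_k$, started fully infected, lives for time $t-4N_k$. Hence
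\[
\int_0^\infty f(t)\,dt\le2+4N_k\beta+\beta^2e^{1.8N_k}\le3 .
\]
Partition $G$ into the branches $\Gamma_k$ and the single vertices $v_i$. An infection that enters one of these pieces causes, in expectation, at most $6\lambda<1$ transmissions out of it. By additivity, the transmissions between pieces are dominated by a subcritical branching process. Each piece is finite, so the process dies out.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:live}]
Call $X_k$ \emph{full} if more than $0.99n_k$ of its vertices are infected. For the process restricted to $X_k$, let $j$ be the number of infected vertices and $\mathcal L$ the generator. If $j\le0.99n_k$, new infections occur at rate at least $2zj$, so $\mathcal Lz^{-j}\le-(z-1)jz^{-j}$. In every state $\mathcal Lz^{-j}\le n_kz^{1-0.99n_k}$. For large $k$ we obtain two facts.
\begin{itemize}
\item[(F1)] From one infected vertex, $X_k$ becomes full by time $n_k$ with probability at least $1/2$. Indeed, $e^{(z-1)t}z^{-j}$ is a supermartingale until $j$ leaves $[1,0.99n_k]$. It starts at $1/z$, and its stopped value at time $n_k$ is at least $1$ if $X_k$ has not become full.
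\item[(F2)] From a full state, the infection in $X_k$ dies by time $r_{k+1}$ with probability at most $(1+r_{k+1}n_kz)z^{-0.99n_k}\le e^{-N_k/20}$.
\end{itemize}
In one unit of time, an infection stays put or reaches a prescribed neighbour with probability at least $\alpha=e^{-2}(1-e^{-\lambda})$. As $\lambda$ is small, $\alpha^{d_k}\ge e^{-1.02N_k}$ for large $k$.

Let $H_k$ be the finite part of $G'$ formed by $v_0,\dots,v_k$, their branches, and the modified edges with their endpoints. Let $\theta_k$ be the probability that the process on $H_k$ started from $v_0$ has an infected vertex in $X_k$ at all times in $[r_k,r_{k+1}]$. By duality and the bound on the diameter, for $x\in X_k$ and $t\in[2r_k,3r_k]$,
\begin{equation}\label{e:dual}
\P\big((x,0)\to(v_k,t)\text{ in }H_k\big)=\P\big((v_k,0)\to(x,t)\text{ in }H_k\big)\ge\alpha^{O(k)}\theta_k .
\end{equation}

Place at least $r_{k+1}/(5r_k)$ consecutive blocks $[s,s+4r_k]$ in $[r_k,r_{k+1}]$. In each, take trial times $t\in[s+2r_k,s+3r_k]$ at spacing $D=d_{k+1}+n_{k+1}+2$. A trial is \emph{ready} if the process on $H_k$ keeps $v_k$ infected during $[t,t+1]$. It is \emph{open} if such an infection would make $X_{k+1}$ full by time $t+D$, using only Poisson marks outside $H_k$. Trials are open independently of each other and of the process on $H_k$. By (F1), each is open with probability at least $\frac12\alpha^{d_{k+1}+1}\ge e^{-1.55N_k}$.

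If a block has $J$ ready trials, then $J\le r_k\le e^{1.55N_k}$, so one of them is open with probability at least $\frac12Je^{-1.55N_k}$. Condition on the past at the start of a block, and suppose that $X_k$ then contains an infected vertex. By \eqref{e:dual}, the block has a trial that is both ready and open with probability at least $r_k\theta_ke^{-1.6N_k}$. Iterating over the blocks, and applying (F2) when $X_{k+1}$ first becomes full, we get
\[
\theta_{k+1}\ge\theta_k-\exp\big(-\tfrac15\theta_ke^{0.04N_k}\big)-e^{-N_{k+1}/20}
\]
for large $k$, uniformly in $\sigma$ and $M$. So if $\theta_k\ge1/2$ for one sufficiently large $k$, then all later $\theta_j$ are at least $1/4$, and the process survives.

Fix such a large $k$, and take times in $[0,r_k/2]$ at spacing $k+d_k+n_k$. Independently for each, an infection at $v_0$ would make $X_k$ full within that spacing with probability at least $\frac12\alpha^{k+d_k}\ge e^{-1.05N_k}$. So with probability at least $0.9$ one of these attempts succeeds. As $\sigma\to\infty$ or $M\to\infty$, the delay between each recovery of $v_0$ during $[0,r_k]$ and its reinfection tends to zero in probability. Thus $v_0$ is infected at all the chosen times with probability tending to $1$. With (F2), this gives $\theta_k\ge1/2$.
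\end{proof}

\end{document}
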